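\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cp}{\mathrm{cp}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\title[Continuity of the pressure]{Continuity and discontinuity of the pressure for two-body and three-body forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether a classical gas in $\R^d$ with stable and tempered forces has a pressure that is continuous in the density. We prove that it does for every pair potential, with no superstability or regularity assumption, and that it need not once three-body forces are allowed. In every dimension we construct a finite-range pair potential with a hard core, and a bounded attractive three-body potential, for which the pressure jumps at a density below close packing at all low temperatures. The earlier examples of Fisher and of Milton and Fisher require many-body forces of arbitrarily high order. The construction is analyzed through a recursive inequality for partition functions on a sequence of scales.

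\medskip
\noindent\emph{Keywords:} Continuity of the pressure, many-body potentials, stability and temperedness, incompressible phases, particle number fluctuations.
\end{abstract}

\maketitle

\section{Introduction}

This article is about the isotherms of classical particle systems in $\R^d$. Two conditions on the forces, \emph{stability} and \emph{temperedness}, guarantee that the free energy has a thermodynamic limit and that the limit is convex in the density \cite{fisher64,ruelle-book}. The pressure is then a non-decreasing function of the density. Its graph may have horizontal pieces, which describe coexisting phases. Convexity also permits vertical pieces, that is, jumps of the pressure. A jump describes a phase that is exactly incompressible at positive temperature, although denser phases exist. This is not seen in experiments, and it is an old problem to decide when statistical mechanics rules it out.

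Continuity has been proven for several classes of pair potentials, by Ruelle \cite{ruelle63}, by Dobrushin and Minlos \cite{dobrushin-minlos}, and by Ginibre \cite{ginibre67}. The standard result is Ruelle's theorem for superstable, lower regular pair potentials \cite{ruelle70}. Griffiths and Ruelle \cite{griffiths-ruelle} treated lattice gases whose many-body potentials satisfy a strong summability condition. Continuity is closely tied to lower bounds on particle number fluctuations, which have received renewed attention in connection with hyperuniformity \cite{ghosh-lebowitz,dereudre-flimmel}. In the opposite direction, Fisher \cite{fisher72} found one-dimensional lattice gases with stable and strongly tempered interactions whose pressure is discontinuous, and Milton and Fisher \cite{milton-fisher} found one-dimensional continuum fluids with the same property. These are cluster models in the spirit of \cite{fisher-felderhof}, and they have $k$-body potentials for arbitrarily large $k$.

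The first question left by these results is whether forces of unbounded order are essential for a discontinuity. As far as we know, no stable and tempered interaction of bounded order with a discontinuous pressure has been found. Our main result is that three-body forces suffice, in every dimension (Theorem~\ref{thm:jump}). The pair potential has a hard core and finite range, and the three-body potential is attractive, bounded, and tends to zero at infinity. For all inverse temperatures $\beta\geq 1$ the grand-canonical pressure satisfies
\begin{equation}\label{eq:affine}
  p(\mu)=p(0)+\mu\qquad(-1\leq\mu\leq 1).
\end{equation}
Thus the density stays equal to $1$ while the pressure increases by $2$.

The second question is whether pair forces could do the same. Continuity for general stable and tempered pair potentials has remained unproven; see for example \cite[Section 2.9]{procacci}. We prove it, together with an explicit local Lipschitz bound (Theorem~\ref{thm:pair}). So three is the smallest order at which the pressure can jump.

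The third question is which features of the example are needed. Its pair potential takes arbitrarily large finite values, and its three-body potential may be chosen to decay at any rate slower than $r^{-d}$. Among interactions of the same form, the pressure is continuous if the finite values of the pair potential are bounded, or if the decay is integrable (Corollary~\ref{cor:sharp}).

The precise statements are in Section~\ref{sec:results}, and Section~\ref{sec:explanation} explains informally why two and three differ. The example is constructed in Section~\ref{sec:construction}, and Eq.~\eqref{eq:affine} is proven in Sections~\ref{sec:lower} and~\ref{sec:upper}. The continuity results are proven in Section~\ref{sec:fluctuations}, which can be read independently.

\section{Model and results}\label{sec:results}

We write $|x|$ for the maximum norm on $\R^d$, $|\Lambda|$ for Lebesgue measure, and $\#X$ for cardinality. An \emph{interaction} is a translation invariant Borel function $\Phi$, with values in $\R\cup\{+\infty\}$, on the finite subsets of $\R^d$ with at least two points. Its restriction $\Phi_k$ to sets of $k$ points is the $k$-body potential, and we put $\phi(x-y):=\Phi_2(\{x,y\})$. The energy of a finite configuration $X$ is
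\[
  U(X):=\sum_{Y\subset X,\ \#Y\geq 2}\Phi(Y).
\]
The interaction is \emph{stable} if $U(X)\geq -B\,\#X$ for some $B\geq0$ and all $X$. It is \emph{tempered} if there are $A\geq 0$, $r_0>0$ and $\alpha>d$ such that
\[
  U(X\cup Y)\leq U(X)+U(Y)+A\,\#X\,\#Y\,r^{-\alpha}
  \quad\text{whenever }\operatorname{dist}(X,Y)\geq r\geq r_0,
\]
and \emph{strongly tempered} if one can take $A=0$.

For a function $F$ of finite configurations in $\Lambda$ let
\[
  \int_\Lambda F(X)\,\dd X:=\sum_{N\geq0}\frac1{N!}\int_{\Lambda^N}F(\{x_1,\ldots,x_N\})\,\dd x_1\cdots\dd x_N .
\]
This integral factorizes over disjoint regions, and it satisfies
\begin{equation}\label{eq:mecke}
  \int_\Lambda\sum_{x\in X}F(x,X\setminus x)\,\dd X=\int_\Lambda\int_\Lambda F(x,X)\,\dd x\,\dd X .
\end{equation}
At inverse temperature $\beta>0$, chemical potential $\mu\in\R$ and activity $z=e^{\beta\mu}$, the partition function and the grand-canonical pressure are
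\[
  \Xi_\Lambda(\mu):=\int_\Lambda z^{\#X}e^{-\beta U(X)}\,\dd X,\qquad
  p(\mu):=\lim_{\Lambda\uparrow\R^d}\frac{1}{\beta|\Lambda|}\log\Xi_\Lambda(\mu),
\]
where the limit is taken along cubes. We use the following classical facts \cite{fisher64}, \cite[Section 3.4]{ruelle-book}. For a stable and tempered interaction the limit exists and is a finite convex function of $\mu$. The close-packing density is $\rho_\cp=\lim_{\mu\to\infty}p(\mu)/\mu\in(0,\infty]$, and for $0<\rho<\rho_\cp$ the canonical free energy per unit volume is
\[
  f(\rho)=\sup_{\mu\in\R}\bigl(\mu\rho-p(\mu)\bigr).
\]

The pressure as a function of the density is $P(\rho)=\rho f'(\rho)-f(\rho)$, wherever the derivative exists. Its one-sided limits are
\[
  P_\pm(\rho)=\rho f'_\pm(\rho)-f(\rho)=p\bigl(f'_\pm(\rho)\bigr).
\]
Hence $P$ jumps at $\rho$ if and only if $p$ is affine with slope $\rho$ on some non-degenerate interval.

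\subsection{Three-body forces}

\begin{theorem}\label{thm:jump}
Let $d\geq1$ and let $\psi:[0,\infty)\to(0,\infty)$ be non-increasing with $r^d\psi(r)\to\infty$ as $r\to\infty$. There is an interaction with $\Phi_k=0$ for all $k\geq4$ and with the following properties.
\begin{enumerate}
\item[(a)] $\phi(x)=\infty$ for $|x|<3/4$ and $\phi(x)=0$ for $|x|\geq1$.
\item[(b)] $-\psi(\diam Y)\leq\Phi_3(Y)\leq0$, and $\Phi_3(Y)=0$ unless two points of $Y$ are at distance less than $1$.
\item[(c)] The interaction is stable and strongly tempered, and $\rho_\cp\geq(5/4)^d$.
\item[(d)] For every $\beta\geq1$ we have $p(\mu)=p(0)+\mu$ on $[-1,1]$. Consequently
\[
  P_+(1)-P_-(1)\geq2 .
\]
\end{enumerate}
\end{theorem}

The theorem is proven in Sections~\ref{sec:construction} to~\ref{sec:upper}. Because of the hard core, the interaction is even superstable. By (c), the jump occurs in the interior of the range of densities.

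\begin{remark}
The potentials do not depend on the temperature. They are translation invariant but not invariant under rotations or reflections, and $\phi$ is infinite on a small set outside the core as well. We do not know whether a jump can occur with isotropic three-body forces.
\end{remark}

\subsection{Pair forces}

Write $s_\pm=\max(\pm s,0)$ for the positive and negative parts of a number, and set
\[
  C(\beta):=\int_{\R^d}\bigl(1-e^{-\beta\phi(x)_+}\bigr)\,\dd x .
\]
Temperedness gives $\phi(x)\leq A|x|^{-\alpha}$ for $|x|\geq r_0$, so $C(\beta)<\infty$.

\begin{theorem}\label{thm:pair}
Let $\Phi$ be stable and tempered with $\Phi_k=0$ for $k\geq3$, and let $\beta>0$. Then $f$ is continuously differentiable on $(0,\rho_\cp)$ and $P$ is locally Lipschitz there. For $0<\rho_1<\rho_2<\rho_\cp$ and $z_2:=\exp(\beta f'(\rho_2))$,
\begin{equation}\label{eq:lipschitz}
  0\leq\frac{P(\rho_2)-P(\rho_1)}{\rho_2-\rho_1}\leq e^{4\beta B}\bigl(1+2z_2C(\beta)\bigr)\frac{\rho_2(\rho_1+z_2)^2}{\beta\rho_1^3}.
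\end{equation}
\end{theorem}

This follows from a bound on fluctuations that also allows attractive many-body forces. For $x\notin X$ let
\[
  W(x,X):=\sum_{\emptyset\neq Y\subset X}\Phi(Y\cup x),
\]
so that $U(X\cup x)=U(X)+W(x,X)$. We write $\E$ and $\Var$ for expectation and variance in the grand-canonical ensemble in a cube $\Lambda$, and we put $N=\#X$ and $\rho_\Lambda=\E N/|\Lambda|$.

\begin{theorem}\label{thm:variance}
Let $\Phi$ be stable and tempered with $\Phi_k\leq0$ for all $k\geq3$. Suppose that for some $D\geq0$,
\begin{equation}\label{eq:D}
  \sum_{x\in X}W(x,X\setminus x)\geq-D\,\#X\quad\text{whenever }U(X)<\infty .
\end{equation}
Then for all $\beta$, $z$ and $\Lambda$,
\begin{equation}\label{eq:variance}
  \frac{\Var N}{\E N}\geq\frac{e^{-2\beta D}}{1+2zC(\beta)}\Bigl(\frac{\rho_\Lambda}{\rho_\Lambda+z}\Bigr)^2 .
\end{equation}
Moreover the conclusions of Theorem~\ref{thm:pair} hold, with $2B$ replaced by $D$.
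\end{theorem}

Theorem~\ref{thm:variance} is proven in Section~\ref{sec:fluctuations}. For a pair interaction the left-hand side of \eqref{eq:D} is $2U(X)$, so we may take $D=2B$, and Theorem~\ref{thm:pair} follows. We can also see how little room there is in Theorem~\ref{thm:jump}.

\begin{corollary}\label{cor:sharp}
Consider a stable interaction with $\Phi_k=0$ for $k\geq4$ that satisfies (a) and (b) of Theorem~\ref{thm:jump} for some non-increasing function $\psi$. The pressure is continuous in the density, for every $\beta>0$, if one of the following holds:
\begin{enumerate}
\item[(i)] $\phi$ is bounded above on the set where it is finite;
\item[(ii)] $\int_1^\infty\psi(r)r^{d-1}\,\dd r<\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
Properties (a) and (b) imply strong temperedness with $r_0=1$. Split $U=U_2+U_3$ into two-body and three-body terms. Then
\begin{equation}\label{eq:sumW}
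  \sum_{x\in X}W(x,X\setminus x)=2U_2+3U_3=3U-U_2=2U+U_3
\end{equation}
for $X$ of finite energy. Because of the hard core, a unit cube contains at most $2^d$ particles. So in case (i) we have $U_2\leq\mathrm{const}\cdot\#X$, and in case (ii) we have $U_3\geq-\mathrm{const}\cdot\#X$. In either case stability yields \eqref{eq:D}.
\end{proof}

\section{The cost of a vacancy}\label{sec:explanation}

This section is heuristic and is not used in the proofs. A phase is incompressible if both adding and removing a particle have infinite cost. The first is easy to arrange: take a crystal whose holes are too small for another hard core. The second requires $W(x,X\setminus x)=-\infty$ for a typical particle, while the energy per particle stays finite. With pair forces this is impossible, since the sum of the $W$'s is $2U$. With three-body forces, Eq.~\eqref{eq:sumW} leaves one way out. The energies $U_2$ and $U_3$ per particle may be $+\infty$ and $-\infty$, provided they cancel.

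To achieve the cancellation we use countably many kinds of dimers, distinguished by the precise separation of their two particles. A dimer of kind $n$ pays a large pair energy $M_n$. The three-body potential refunds this amount, in equal shares, for each of $s_n$ sites of a surrounding lattice that is occupied. The hard core prevents the refund from exceeding $M_n$, so the system is stable, and in a perfect crystal the refund is complete. Let $\nu_n$ be the density of dimers of kind $n$. A vacancy is seen by about $\nu_ns_n$ of them, and each loses $M_n/s_n$. The vacancy therefore costs about
\[
  \sum_n\nu_nM_n ,
\]
which can diverge although $\sum_n\nu_n<\infty$. If one integrates out the separations, one is left with an effective interaction of unbounded order between the dimers. This is the link with the models of \cite{fisher72,milton-fisher}.

The difficulty is that the system might prefer to do without the dimers of large $n$, whose contribution to the pressure is tiny. We have to show that it never does. We prove that configurations using only the kinds up to $n$ fall short of the perfect crystal by a definite amount, and that this amount exceeds all errors made in passing to the next scale.

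\section{Construction of the potentials}\label{sec:construction}

\subsection{Bonds and slots}
Set
\begin{gather*}
  \delta:=\tfrac1{100},\qquad v:=(\tfrac9{10},0,\ldots,0),\qquad Q(r):=[-r,r]^d,\\
  \LL:=2\Z\times\Z^{d-1},\qquad \mathsf C:=[-\tfrac12,\tfrac32)\times[-\tfrac12,\tfrac12)^{d-1}.
\end{gather*}
The \emph{cells} $k+\mathsf C$, $k\in\LL$, tile $\R^d$ and have volume $2$. Partition $T:=v+(-\delta,\delta]^d$ into the boxes
\[
  T_n:=\{t\in T\mid 2^{-n}\delta<t_1-v_1+\delta\leq2^{1-n}\delta\},\qquad n\geq0,
\]
so that $|T_n|=2^{-n-1}|T|$. Let $\delta_n:=(1-2^{-n-1})\delta$. Fix a map $\theta:T\to Q(\delta)$ whose restriction to each $T_n$ extends to an affine bijection from the closure of $T_n$ onto $Q(\delta_n)$.

The interaction depends on a number $J\geq1$, on numbers $M_n>0$, and on positive integers $L_n$, $n\geq1$, all to be chosen below. Put
\[
  J_0=M_0=R_0:=0,\qquad J_n:=J-2^{-n},\quad R_n:=2L_n\quad(n\geq1).
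\]
The pair potential is the even function
\[
  \phi(x):=\begin{cases}
    \infty,& |x|<3/4\ \text{ or }\ \pm x\in(v+Q(5\delta))\setminus T,\\
    M_n-J_n,& \pm x\in T_n,\\
    0,&\text{otherwise}.
  \end{cases}
\]
A configuration is \emph{admissible} if $\phi$ is finite on all its pairs.

An ordered pair $b=(x,y)$ with $y-x\in T_n$ is a \emph{bond} of \emph{level} $n$. We call $x$ its \emph{anchor}, $y$ its \emph{pointer}, and $a_b:=x-\theta(y-x)$ its \emph{origin}. For $n\geq1$ the \emph{narrow} and \emph{wide slots} of $b$ are, respectively, the cubes
\[
  a_b+k+Q(\delta_n),\qquad a_b+k+v+Q(4\delta),\qquad k\in\LL,\quad0<|k|\leq R_n .
\]
They are disjoint and contain neither $x$ nor $y$. Their number is $s_n=2\bigl((R_n+1)(2R_n+1)^{d-1}-1\bigr)$, so
\begin{equation}\label{eq:sn}
  (4L_n)^d\leq s_n\leq2(5L_n)^d .
\end{equation}
Bonds of level $0$ have no slots.

We define $\Phi_3(Y)$ as a sum over the orderings $(x,y,y')$ of $Y$. An ordering contributes $-M_n/s_n$ if $(x,y)$ is a bond of level $n\geq1$ and $y'$ lies in one of its slots. Otherwise it contributes zero. At most three orderings contribute.

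In an admissible configuration $X$, a slot contains at most one particle. Let $h_b(X)\in[0,1]$ be the fraction of the slots of $b$ that are empty, with $h_b:=0$ at level $0$. Writing $n(b)$ for the level of $b$, we get
\begin{equation}\label{eq:energy}
  U(X)=\sum_{b\text{ bond in }X}\bigl(M_{n(b)}h_b(X)-J_{n(b)}\bigr).
\end{equation}
The \emph{weight} of a bond is its factor in $e^{-\beta U(X)}$. It is at most $e^{\beta J}$, and it equals $1$ at level $0$. By the hard core, each particle is the anchor of at most one bond.

For a finite set $I\subset\LL$ and $u\in Q(\delta)^I$, $t\in T^I$, we call
\[
  X(u,t):=\bigcup_{k\in I}\{k+u_k,\ k+u_k+t_k\}
\]
a \emph{crystal} on $I$. The measure $\dd X$, restricted to crystals on $I$, is $\dd u\,\dd t$.

\begin{lemma}\label{lem:crystal}
\begin{enumerate}
\item[(a)] A crystal is admissible, and its only bonds are the pairs $(k+u_k,\,k+u_k+t_k)$, $k\in I$.
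\item[(b)] An admissible configuration $X\supset X(u,t)$ has no further points in the cells $j+\mathsf C$, $j\in I$.
\item[(c)] Let $X$ be as in (b), and let $j,k\in I$ with $t_k\in T_m$ and $0<|j-k|\leq R_m$. The bond in cell $k$ has one wide and one narrow slot in cell $j$. The wide slot is occupied. The narrow slot is occupied if and only if $u_j\in u_k-\theta(t_k)+Q(\delta_m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The difference of two points from different cells lies in $j+Q(4\delta)$ or in $j\pm v+Q(3\delta)$ for some $j\in\LL\setminus\{0\}$. Its norm is at least $0.96$, whereas $\phi$ vanishes and there are no bonds beyond distance $0.95$. This gives (a).

Every point of $\mathsf C$ is within distance $0.6$ of $0$ or of $v$. So every point of $j+\mathsf C$ is within $0.62<3/4$ of a particle of the crystal, which gives (b).

For (c) put $\xi=u_k-\theta(t_k)\in Q(2\delta)$. The two slots are $j+\xi+Q(\delta_m)$ and $j+\xi+v+Q(4\delta)$. The second contains $j+v+Q(2\delta)$, and hence the pointer in cell $j$. By (b), the only particle that can lie in the first is $j+u_j$.
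\end{proof}

\subsection{Choice of the parameters}
For $n\geq0$ let
\[
  \lambda_n:=2^{-(n+2)(d+1)},\qquad\gamma_n:=2^{-(n+2)(d+2)-4}.
\]
Note that $\gamma_{n-1}\geq2\gamma_n$. Fix $J\geq1$ so large that
\begin{equation}\label{eq:J}
  \tfrac12\bigl(J_1+\log(\delta^d|T|\lambda_0)\bigr)\geq2^{d+1}+3,
\end{equation}
and set $c:=(8d+2)10^d(J+2)$ and $L_0:=1$. For $n=1,2,\ldots$ in turn we make three choices.

First we choose an even integer $\ell_n$. Put
\[
  I_n:=\LL\cap[0,\ell_n)^d,\qquad
  I_n^\circ:=\{k\in I_n\mid j\in I_n\text{ for all }j\in\LL\text{ with }|j-k|\leq R_{n-1}+2\},
\]
and let $\kappa_n:=\#(I_n\setminus I_n^\circ)/\#I_n$. Note that $\#I_n=\ell_n^d/2$. We take $\ell_n$ so large that
\begin{equation}\label{eq:ell}
  \ell_n^{-d}\leq\gamma_n,\qquad\bigl(J+1+\log(1/|T_0|)\bigr)\kappa_n\leq\gamma_n .
\end{equation}
Second, we set
\begin{equation}\label{eq:M}
  \eta_n:=\frac{\gamma_n}{c\,\ell_n^d}<\frac12,\qquad M_n:=\frac{J+\log(1/\gamma_n)}{\eta_n}.
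\end{equation}
Third, we take for $L_n$ a multiple of $2L_{n-1}$ so large that
\begin{equation}\label{eq:L}
  c\,\frac{\ell_n+1+\log L_n}{L_n}\leq\gamma_n,\qquad 3M_n\leq(4L_n)^d\psi(3L_n).
\end{equation}
This is possible because $r^d\psi(r)\to\infty$. None of these choices involves $\beta$ or $\mu$.

\begin{proof}[Proof of Theorem~\ref{thm:jump}(a)--(c)]
Part (a) is clear. If an ordering of $Y$ contributes to $\Phi_3(Y)$ at level $n$, then $\diam Y\leq R_n+1\leq3L_n$. By \eqref{eq:sn} and \eqref{eq:L}, the contribution has modulus at most $\psi(3L_n)/3\leq\psi(\diam Y)/3$. This proves (b).

Eq.~\eqref{eq:energy} gives $U(X)\geq-J\,\#X$, and (a) and (b) give strong temperedness. Finally, place one particle in each of finitely many cubes $\frac45j+Q(\delta)$, $j\in\Z^d$. All differences have norm at least $0.78$, and their first coordinates avoid $\pm[0.85,0.95]$. So the energy is zero, and
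\[
  \beta p(\mu)\geq(5/4)^d\bigl(\beta\mu+d\log(2\delta)\bigr).
\]
Hence $\rho_\cp\geq(5/4)^d$.
\end{proof}

\section{Lower bounds on the pressure}\label{sec:lower}

From now until the end of Section~\ref{sec:upper} we fix $\beta\geq1$. Let
\begin{equation}\label{eq:sigma}
  \sigma:=-\beta f(1)=\inf_{\mu\in\R}\beta\bigl(p(\mu)-\mu\bigr).
\end{equation}
Crystals have density exactly $1$, so any family of crystals gives a lower bound on $\sigma$.

For $n\geq0$ and $u\in Q(\delta_n)$, consider the set
\[
  E_n(u):=\{t\in T_{n+1}\mid|u-\theta(t)|\leq\delta_{n+1}-\delta_n\}.
\]
Since $\delta_{n+1}-\delta_n=2^{-n-2}\delta$ and $u+Q(\delta_{n+1}-\delta_n)\subset Q(\delta_{n+1})$, we have
\begin{equation}\label{eq:En}
  |E_n(u)|\geq\lambda_n|T|,\qquad Q(\delta_n)\subset u-\theta(t)+Q(\delta_{n+1})\quad\text{for }t\in E_n(u).
\end{equation}
Thus in a large crystal with all $u_j\in Q(\delta_n)$, any bond far from the boundary can be turned into a bond of level $n+1$ with no empty slots. The measure of the available pointer positions has a lower bound that does not involve $L_n$ or $L_{n+1}$.

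\begin{lemma}\label{lem:base}
We have $\sigma\geq\beta(2^{d+1}+3)$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a large cube that is a union of cells. Restrict $\Xi_\Lambda(\mu)$ to crystals on these cells with all $u_k\in Q(\delta_0)$. Take $t_k\in T_0$ if $k$ is within distance $R_1+2$ of $\partial\Lambda$, and $t_k\in E_0(u_k)$ otherwise. By Lemma~\ref{lem:crystal} and \eqref{eq:En}, each bond of the second type has weight $e^{\beta J_1}$. The cells of the first type are a vanishing fraction of all cells, and $|Q(\delta_0)|=\delta^d$. Therefore
\[
  \beta p(\mu)\geq\beta\mu+\tfrac12\bigl(\beta J_1+\log(\delta^d|T|\lambda_0)\bigr)
\]
for every $\mu$. The logarithm is negative and $\beta\geq1$, so the claim follows from \eqref{eq:J}.
\end{proof}

Next we introduce the partition function of a block in which only the levels up to $n$ are used. Let $n\geq1$, and let $K\subset Q(\delta_n)$ be a closed box with sides parallel to the axes, possibly degenerate or empty. For $k\in I_n^\circ$, $u\in K^{I_n}$ and $t\in T_m$ define
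\[
  w_k(u,t):=\begin{cases}
    1,& m=0,\\
    \exp\bigl(\beta J_m-\beta M_mh_k(u,t)\bigr),& 1\leq m<n,\\
    e^{\beta J_n}\,\mathbf 1\bigl(K\subset u_k-\theta(t)+Q(\delta_n)\bigr),& m=n,\\
    0,& m>n,
  \end{cases}
\]
where
\[
  h_k(u,t):=\frac1{s_m}\,\#\{j\in\LL\mid0<|j-k|\leq R_m,\ u_j\notin u_k-\theta(t)+Q(\delta_m)\}.
\]
For $m<n$ all the sites $j$ in question belong to $I_n$. By Lemma~\ref{lem:crystal}(c), $w_k(u,t_k)$ is then the exact weight of the bond in cell $k$, in any admissible configuration containing the crystal $X(u,t)$ on $I_n$. In particular this weight does not depend on the other pointers. Set
\begin{equation}\label{eq:Zn}
  g_k(u):=\int_Tw_k(u,t)\,\dd t,\qquad Z_n(K):=\int_{K^{I_n}}\prod_{k\in I_n^\circ}g_k(u)\,\dd u .
\end{equation}
Clearly
\begin{equation}\label{eq:g}
  \tfrac12|T|=|T_0|\leq g_k(u)\leq|T|e^{\beta J_n}.
\end{equation}

\begin{lemma}\label{lem:gain}
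For all $n\geq1$ and all boxes $K\subset Q(\delta_n)$,
\[
  Z_n(K)\leq\exp\bigl(\ell_n^d(\sigma-7\beta\gamma_n)\bigr).
\]
\end{lemma}

\begin{proof}
We may assume $|K|>0$. Let $\Lambda$ be a large cube tiled by translates of the block $I_n+\mathsf C$ under $\ell_n\Z^d$. Restrict $\Xi_\Lambda(\mu)$ to crystals on the cells of $\Lambda$ with all $u_k\in K$. In blocks within distance $R_{n+1}+2$ of $\partial\Lambda$ take all $t_k\in T_0$; these blocks do not affect the limit.

In each of the other blocks, label the cells by $I_n$, and take $t_k\in T_0$ for $k\notin I_n^\circ$. For $k\in I_n^\circ$ allow every $t_k$ with $w_k(u,t_k)>0$, and also every $t_k\in E_n(u_k)$. An allowed bond of level $n$ or $n+1$ has no empty slots, because all displacements in $\Lambda$ lie in $K\subset Q(\delta_n)$. So the weight of the bond in cell $k$ is $w_k(u,t_k)$ in the first case and $e^{\beta J_{n+1}}$ in the second. By \eqref{eq:En} and \eqref{eq:g}, its integral over $t_k$ is at least
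\[
  g_k(u)+\lambda_n|T|e^{\beta J_{n+1}}\geq g_k(u)\bigl(1+\lambda_ne^{\beta2^{-n-1}}\bigr)\geq g_k(u)\,e^{16\beta\gamma_n}.
\]
In the last step we used $\log(1+\lambda e^s)\geq\lambda s/2$ for $0\leq\lambda\leq1$ and $s\geq0$, together with $\lambda_n2^{-n-2}=16\gamma_n$.

The resulting lower bound factorizes over the blocks. Letting $\Lambda\uparrow\R^d$, we find for every $\mu$ that
\[
  \beta p(\mu)-\beta\mu\geq\ell_n^{-d}\log Z_n(K)+8\beta\gamma_n(1-\kappa_n)+\tfrac12\kappa_n\log|T_0| .
\]
By \eqref{eq:ell}, the last two terms add up to at least $7\beta\gamma_n$.
\end{proof}

\section{Upper bound on the pressure}\label{sec:upper}

Here we prove Theorem~\ref{thm:jump}(d). Fix $\mu\in[-1,1]$ and put $q:=\beta\mu+\sigma$. By Lemma~\ref{lem:base},
\begin{equation}\label{eq:q}
  q\geq\beta(2^{d+1}+2).
\end{equation}
Our aim is the inequality $\beta p(\mu)\leq q$.

We need one crude estimate. Let $\Omega$ be a disjoint union of cubes of side $1/2$, and let $H(Y)$ be the indicator that all distances in $Y$ are at least $3/4$. Each of the cubes holds at most one particle, so for $\zeta\geq0$,
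\begin{equation}\label{eq:crude}
  \int_\Omega\zeta^{\#Y}H(Y)\,\dd Y\leq(1+\zeta)^{2^d|\Omega|}.
\end{equation}
We apply this with $\zeta=z$, for which $1+\zeta\leq e^{2\beta}$, and with $\zeta=ze^{\beta J}$, for which $1+\zeta\leq e^{\beta(J+2)}$.

\subsection{A recursive inequality}
A bond $b$ of level $n\geq1$ is \emph{active} in $X$ if $h_b(X)\leq\eta_n$. By \eqref{eq:M} and $\beta\geq1$,
\begin{equation}\label{eq:inactive}
  \text{an inactive bond of level $n\geq 1$ has weight at most }e^{\beta(J-M_n\eta_n)}\leq\gamma_n .
\end{equation}
A bond is \emph{inside} a set $\Delta$ if both of its particles lie in $\Delta$. Let $U_\Delta(X)$ be the part of the sum \eqref{eq:energy} that comes from bonds whose anchor lies in $\Delta$. It is additive in $\Delta$.

Let $\Delta_n:=[0,L_n)^d$. For $Y\subset\Delta_n$, let $\mathcal X_n(Y)$ be the set of finite admissible configurations $X\subset\R^d$ with $X\cap\Delta_n=Y$ that have no active bond of level greater than $n$ inside $\Delta_n$. Define
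\[
  \Theta_n:=\int_{\Delta_n}z^{\#Y}\sup_{X\in\mathcal X_n(Y)}e^{-\beta U_{\Delta_n}(X)}\,\dd Y,
\]
with $\sup\emptyset=0$. The supremum is Lebesgue measurable, since its superlevel sets are projections of Borel sets. Define $\Theta_n'$ in the same way, with the supremum restricted to those $X$ that have no active bond of level $n$ inside $\Delta_n$. Define $\Theta_n''$ by restricting it to the remaining $X$. Then $\Theta_n\leq\Theta_n'+\Theta_n''$.

\begin{lemma}\label{lem:recursion}
We have $\Xi_{\Delta_n}(\mu)\leq\Theta_n$ for all $n\geq1$. Moreover
\[
  \Theta_1'\leq\exp\bigl(L_1^d(q-\beta\gamma_0)\bigr),\qquad
  \Theta_n'\leq\Theta_{n-1}^{(L_n/L_{n-1})^d}\quad(n\geq2).
\]
\end{lemma}

\begin{proof}
An admissible $Y\subset\Delta_n$ has at most $(2L_n)^d$ points. A bond of level $m>n$ has at least $(4L_m)^d\geq(8L_n)^d$ slots, so it is inactive in $Y$. Thus $Y\in\mathcal X_n(Y)$, which gives the first claim.

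In a configuration counted by $\Theta_1'$, all bonds inside $\Delta_1$ have weight at most $1$, by \eqref{eq:inactive}. Any other bond with anchor in $\Delta_1$ has its anchor within distance $1$ of the boundary, and there are at most $2^{d+1}dL_1^{d-1}$ such bonds. By \eqref{eq:crude} and \eqref{eq:L},
\[
  \log\Theta_1'\leq2^{d+1}\beta L_1^d+2^{d+1}d\beta JL_1^{d-1}\leq\beta(2^{d+1}+1)L_1^d .
\]
The second claim now follows from \eqref{eq:q}.

For the third, split $\Delta_n$ into translates of $\Delta_{n-1}$. A configuration counted by $\Theta_n'$ has no active bond of level greater than $n-1$ inside any of them. Since $U_\Delta$ is additive, the supremum in $\Theta_n'$ is at most the product of the suprema for the smaller cubes. We integrate and use translation invariance.
\end{proof}

\subsection{Cubes with an active bond}
A single active bond of level $n$ forces almost all of $\Delta_n$ to be crystalline. This allows us to apply Lemma~\ref{lem:gain}.

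\begin{lemma}\label{lem:active}
For all $n\geq1$ we have $\Theta_n''\leq\exp\bigl(L_n^d(q-2\beta\gamma_n)\bigr)$.
\end{lemma}

\begin{proof}
We drop the index $n$ from $\Delta$, $L$, $\ell$, $\eta$, $\gamma$, $\kappa$, $I$ and $I^\circ$. By \eqref{eq:L} we have $\ell\leq L$. Let $X$ be a configuration counted by $\Theta_n''$.

\emph{Step 1: the box $K$.} Pick an active bond $b_0$ of level $n$ inside $\Delta$, and let $a$ be its origin. Let $\mathcal A$ be the set of active bonds of level $n$ inside $\Delta$ whose anchors lie in $a+\LL+Q(\delta_n)$. It contains $b_0$. For $b\in\mathcal A$ there is a unique $\xi_b\in Q(2\delta_n)$ with $a_b\in a+\xi_b+\LL$, and $\xi_{b_0}=0$. Choose $b_1,\ldots,b_{2d}\in\mathcal A$, not necessarily distinct, at which the $d$ coordinates of $\xi_b$ attain their minima and maxima. Then
\begin{equation}\label{eq:K}
  K:=\bigcap_{i=0}^{2d}\bigl(\xi_{b_i}+Q(\delta_n)\bigr)=\bigcap_{b\in\mathcal A}\bigl(\xi_b+Q(\delta_n)\bigr)\subset Q(\delta_n).
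\end{equation}
Both $a$ and $K$ are functions of the list $\boldsymbol b=(b_0,\ldots,b_{2d})$.

\emph{Step 2: regular blocks.} In the rest of the proof, cells are the sets $a+k+\mathsf C$ with $k\in\LL$, and blocks are the translates of $a+I+\mathsf C$ under $\ell\Z^d$. Each slot of $b_i$ lies in a single cell. Since $R_n=2L$, each cell in $\Delta$, other than the cell containing $b_i$, contains one narrow and one wide slot of $b_i$.

Call a block \emph{regular} if it is contained in $\Delta$, contains no particle of the bonds $b_0,\ldots,b_{2d}$, and contains no empty slot of these bonds. Let $\Omega$ be the union of the other blocks that meet $\Delta$. Those that are not contained in $\Delta$ have total volume at most $4d\ell(3L)^{d-1}$. At most $4d+2$ blocks contain one of the listed particles, and at most $(2d+1)\eta s_n$ contain an empty slot. With \eqref{eq:sn} we obtain
\begin{equation}\label{eq:Omega}
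  |\Omega|\leq(8d+2)5^d\bigl(\ell/L+\eta\ell^d\bigr)L^d .
\end{equation}

\emph{Step 3: the weight of a regular block.} In each cell of a regular block, both slots of $b_0$ are occupied. The difference of the two particles lies in $v+Q(5\delta)$, and hence in $T$ by admissibility. By Lemma~\ref{lem:crystal}(b), the restriction of $X$ to the block is therefore a translate of a crystal $X(u,t)$ on $I$. The narrow slots of all the $b_i$ are occupied, necessarily by the anchors of this crystal. So $u\in K^I$.

Let $k\in I^\circ$. The pointer in cell $k$ is not the anchor of any bond, because its partner would lie in the same block, contrary to Lemma~\ref{lem:crystal}(a). We claim that the bond in cell $k$ has weight at most $w_k(u,t_k)+\gamma$.
\begin{itemize}
\item If its level is less than $n$, its weight equals $w_k(u,t_k)$.
\item If it is active of level $n$, it belongs to $\mathcal A$, with $\xi_b=u_k-\theta(t_k)$. Then \eqref{eq:K} gives $w_k(u,t_k)=e^{\beta J_n}$, which bounds the weight.
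\item Otherwise it is inactive of level at least $n$, since $X\in\mathcal X_n(X\cap\Delta)$. Its weight is at most $\gamma$ by \eqref{eq:inactive}.
\end{itemize}
For $k\in I\setminus I^\circ$, the two particles in cell $k$ are anchors of bonds of total weight at most $e^{2\beta J}$. So the product of the weights of all bonds anchored in the block is at most
\[
  F_K(Y'):=e^{\beta J\kappa\ell^d}\prod_{k\in I^\circ}\bigl(w_k(u,t_k)+\gamma\bigr),
\]
where $Y'$ is the restriction of $X$ to the block. We set $F_K(Y'):=0$ if $Y'$ is not a crystal of this form.

By \eqref{eq:g} we have $g_k+\gamma|T|\leq(1+2\gamma)g_k$. Also $|T|\leq1$, and $J\kappa\leq\gamma$ by \eqref{eq:ell}. Integrating first over $t$ and then over $u$, and using Lemma~\ref{lem:gain}, we get
\begin{equation}\label{eq:block}
\begin{aligned}
  \int_{\text{block}}z^{\#Y'}F_K(Y')\,\dd Y'
  &\leq z^{\ell^d}e^{\beta\gamma\ell^d}(1+2\gamma)^{\ell^d/2}Z_n(K)\\
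  &\leq\exp\bigl(\ell^d(q-5\beta\gamma)\bigr).
\end{aligned}
\end{equation}

\emph{Step 4: summation.} We have shown that the supremum in $\Theta_n''$ is at most
\[
  \sum_{\boldsymbol b}\sum_{\mathcal R}H(Y)\,e^{\beta J\#(Y\cap\Omega)}\prod_{G\in\mathcal R}F_K(Y\cap G).
\]
Here $\boldsymbol b$ runs over the lists of $2d+1$ bonds of level $n$ in $Y$ whose anchors lie in $a_{b_0}+\LL+Q(\delta_n)$. Given $\boldsymbol b$, the symbol $\mathcal R$ runs over the sets of blocks in $\Delta$ that avoid the particles of $\boldsymbol b$ and for which the union $\Omega$ of the remaining blocks meeting $\Delta$ satisfies \eqref{eq:Omega}. This bound depends on $X$ only through $Y$.

The list $\boldsymbol b$ has $4d+2$ entries, and there are at most $(4d+2)^{4d+2}$ patterns of coincidences among them. For each pattern, repeated use of \eqref{eq:mecke} replaces the sum over $\boldsymbol b$ by an integral over at most $4d+2$ points of $\Delta$, each carrying a factor $ze^{\beta J}\leq e^{\beta(J+1)}$. Altogether this costs at most
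\[
  \bigl((4d+2)e^{\beta(J+1)}L^d\bigr)^{4d+2}\leq\exp\bigl(\beta c(1+\log L)\bigr).
\]
For fixed $\boldsymbol b$ there are at most $2^{(L/\ell)^d}\leq e^{\gamma L^d}$ choices of $\mathcal R$, by \eqref{eq:ell}.

For fixed $\boldsymbol b$ and $\mathcal R$, we keep the hard core constraint only among the unlisted particles in $\Omega$. The integral over the unlisted particles then factorizes. By \eqref{eq:crude} and \eqref{eq:Omega}, the region $\Omega\cap\Delta$ contributes at most
\[
  \exp\bigl(\beta c(\ell/L+\eta\ell^d)L^d\bigr).
\]
By \eqref{eq:block}, the blocks in $\mathcal R$ contribute at most $\exp(L^d(q-5\beta\gamma))$. Here we used that their total volume is at most $L^d$ and that $q-5\beta\gamma\geq0$ by \eqref{eq:q}. Collecting the factors,
\[
  \frac{\log\Theta_n''}{L^d}\leq q-5\beta\gamma+\gamma+\beta c\,\eta\ell^d+\beta c\,\frac{\ell+1+\log L}{L}.
\]
By \eqref{eq:M} and \eqref{eq:L}, the right-hand side is at most $q-2\beta\gamma$.
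\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jump}(d)]
We show by induction on $n\geq1$ that
\begin{equation}\label{eq:induction}
  \Theta_n\leq\exp\bigl(L_n^d(q-\beta\gamma_n)\bigr).
\end{equation}
Lemma~\ref{lem:recursion}, combined with the induction hypothesis if $n\geq2$, gives $\Theta_n'\leq\exp(L_n^d(q-\beta\gamma_{n-1}))$. Since $\gamma_{n-1}\geq2\gamma_n$, Lemma~\ref{lem:active} yields
\[
  \Theta_n\leq2\exp\bigl(L_n^d(q-2\beta\gamma_n)\bigr).
\]
This implies \eqref{eq:induction}, because $\beta\gamma_nL_n^d\geq\gamma_n\ell_n^d\geq1$.

Now $\Xi_{\Delta_n}(\mu)\leq\Theta_n$ and $L_n\to\infty$, so $\beta p(\mu)\leq\beta\mu+\sigma$. The reverse inequality holds by the definition \eqref{eq:sigma}. Hence $p(\mu)=\mu+\sigma/\beta$ on $[-1,1]$. It follows that every $\mu\in[-1,1]$ is a subgradient of $f$ at $\rho=1$, and so
\[
  P_+(1)-P_-(1)=f_+'(1)-f_-'(1)\geq2.\qedhere
\]
\end{proof}

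\section{Fluctuations of the particle number}\label{sec:fluctuations}

Here we prove Theorem~\ref{thm:variance}. The passage from a variance bound to continuity of the pressure goes back to Ginibre \cite{ginibre67}. Variance bounds have been derived from the Georgii--Nguyen--Zessin identity \cite{nguyen-zessin} by Dereudre and Flimmel \cite{dereudre-flimmel}, under integrability assumptions involving the conditional intensity $ze^{-\beta W}$. For a potential that is merely stable we do not have such information. We therefore work with the bounded rates of the Metropolis birth and death process. The computation of the second moment below is of a kind familiar from spectral gap estimates \cite{bcdp}.

\begin{proof}[Proof of Theorem~\ref{thm:variance}]
Write $C=C(\beta)$. By \eqref{eq:mecke},
\begin{equation}\label{eq:gnz}
  \E\sum_{x\in X}F(x,X\setminus x)=\E\int_\Lambda F(x,X)\,ze^{-\beta W(x,X)}\,\dd x .
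\end{equation}
Stability ensures that $N$ has finite moments of all orders. Define the birth and death rates
\[
  r^{\mathrm b}(x,X):=ze^{-\beta W(x,X)_+}\leq z,\qquad r^{\mathrm d}(x,X):=e^{-\beta W(x,X)_-}\leq1 .
\]
They satisfy $r^{\mathrm b}=ze^{-\beta W}r^{\mathrm d}$. Let
\[
  G(X):=\sum_{x\in X}r^{\mathrm d}(x,X\setminus x)-\int_\Lambda r^{\mathrm b}(x,X)\,\dd x .
\]
For any $F$ that is bounded by a polynomial in $N$, Eq.~\eqref{eq:gnz} gives
\begin{equation}\label{eq:parts}
  \E[GF]=\E\int_\Lambda r^{\mathrm b}(x,X)\bigl(F(X\cup x)-F(X)\bigr)\,\dd x .
\end{equation}
The choices $F=1$ and $F=N$ show that $\E G=0$ and
\[
  \E[GN]=\mathcal E:=\E\int_\Lambda r^{\mathrm b}(x,X)\,\dd x=\E\sum_{x\in X}r^{\mathrm d}(x,X\setminus x)\leq\E N .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
  \mathcal E^2\leq\Var N\cdot\E G^2 .
\end{equation}

We first bound $\E G^2$. Since $\Phi_k\leq0$ for $k\geq3$, we have $W(y,Y\cup x)\leq W(y,Y)+\phi(x-y)_+$. With $\omega:=\exp(-\beta\phi_+)\in[0,1]$, this gives
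\[
  r^{\mathrm b}(y,Y\cup x)\geq\omega(x-y)\,r^{\mathrm b}(y,Y),\qquad
  r^{\mathrm d}(y,Y)\geq\omega(x-y)\,r^{\mathrm d}(y,Y\cup x).
\]
So adding a particle at $x$ lowers the birth rate at $y$ by at most $z(1-\omega(x-y))$, and raises the death rate of $y$ by at most $1-\omega(x-y)$. Therefore
\[
  G(X\cup x)-G(X)\leq1+zC+\sum_{y\in X}\bigl(1-\omega(x-y)\bigr).
\]
We insert this into \eqref{eq:parts} with $F=G$ and obtain
\begin{equation}\label{eq:G2}
  \E G^2\leq(1+zC)\,\mathcal E+zC\,\E N\leq(1+2zC)\,\E N .
\end{equation}

Next we bound $\mathcal E$ from below. Let
\[
  \langle F\rangle:=\frac1{\E N}\,\E\sum_{x\in X}F(x,X\setminus x),
\]
which is an average with respect to a probability measure. Eq.~\eqref{eq:gnz} gives $\langle e^{\beta W}\rangle\leq z/\rho_\Lambda$. By Jensen's inequality,
\[
  \beta\langle W_+\rangle\leq\log\langle e^{\beta W_+}\rangle\leq\log(1+z/\rho_\Lambda).
\]
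Assumption \eqref{eq:D} gives $\langle W_-\rangle\leq\langle W_+\rangle+D$. Using Jensen's inequality once more,
\begin{equation}\label{eq:E}
  \frac{\mathcal E}{\E N}=\langle e^{-\beta W_-}\rangle\geq e^{-\beta\langle W_-\rangle}\geq e^{-\beta D}\frac{\rho_\Lambda}{\rho_\Lambda+z}.
\end{equation}
Eqs.~\eqref{eq:cs}, \eqref{eq:G2} and \eqref{eq:E} prove \eqref{eq:variance}.

It remains to take the thermodynamic limit. Since $\partial\rho_\Lambda/\partial\mu=\beta\Var N/|\Lambda|$, Eq.~\eqref{eq:variance} says that
\begin{equation}\label{eq:chi}
  \frac{\partial\rho_\Lambda}{\partial\mu}\geq\chi(\rho_\Lambda,z),\qquad
  \chi(\rho,z):=\frac{\beta e^{-2\beta D}\rho^3}{(1+2zC)(\rho+z)^2}.
\end{equation}
The function $\chi$ is increasing in $\rho$ and decreasing in $z$.

Let $0<\rho_1\leq\rho_2<\rho_\cp$, and let $\mu_i$ be a subgradient of $f$ at $\rho_i$, so that $\rho_i$ is a subgradient of $p$ at $\mu_i$. Suppose that $\mu_1<\mu<\mu'<\mu_2$. The finite-volume pressures are convex, have derivatives $\rho_\Lambda$, and converge to $p$. Hence
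\[
  \liminf_\Lambda\rho_\Lambda(\mu)\geq\rho_1,\qquad\limsup_\Lambda\rho_\Lambda(\mu')\leq\rho_2 .
\]
We integrate \eqref{eq:chi} over $[\mu,\mu']$, let $\Lambda\uparrow\R^d$, and then let $\mu\downarrow\mu_1$ and $\mu'\uparrow\mu_2$. This yields
\begin{equation}\label{eq:strong}
  \rho_2-\rho_1\geq\chi(\rho_1,e^{\beta\mu_2})\,(\mu_2-\mu_1),
\end{equation}
an inequality that is trivial if $\mu_2\leq\mu_1$.

For $\rho_1=\rho_2$, Eq.~\eqref{eq:strong} shows that the subgradient is unique. So the convex function $f$ is differentiable, and hence continuously differentiable, on $(0,\rho_\cp)$. Finally,
\[
  P(\rho_2)-P(\rho_1)=p(\mu_2)-p(\mu_1)\leq\rho_2(\mu_2-\mu_1),
\]
and \eqref{eq:strong} gives \eqref{eq:lipschitz} with $2B$ replaced by $D$.
\end{proof}

\end{document}
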